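\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{A short proof of Troupe's theorem on divisor sums that are sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s(n)=\sigma(n)-n$. Troupe proved that $s(n)$ is a sum of two squares for $\asymp x/\sqrt{\log x}$ integers $n\le x$. We give a short proof of both the upper and the lower bound. The original argument determines which primes typically divide $\sigma(m)$ and $s(m)$, in order to balance two factors of size $\sqrt{\log\log\log x}$. We replace that analysis by a bijection, which comes from sorting the prime factors of a squarefree number into two classes, starting with the largest.
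\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma(n)$ be the sum of the divisors of $n$, and put $s(n)=\sigma(n)-n$. Much of the work on the values of $s$ is guided by a conjecture of Erd\H{o}s, Granville, Pomerance and Spiro \cite{egps}.

\begin{conjecture}
The preimage under $s$ of a set of asymptotic density zero again has asymptotic density zero.
\end{conjecture}

Pollack has verified this for the primes \cite{pol14} and for the palindromes \cite{pol15}. Pollack, Pomerance and Thompson \cite{ppt} have verified it for every set with at most $x^{1/2+o(1)}$ elements up to $x$. See \cite{bddpt} for a recent account.

By a theorem of Landau \cite{lan}, the set $\cB$ of sums of two squares has $\asymp x/\sqrt{\log x}$ elements up to $x$. Troupe \cite{tro} showed that the same is true of its preimage, and our purpose is to give a simpler proof of his result.

\begin{theorem}[Troupe]\label{main}
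Put $B_s(x)=\#\{n\le x: s(n)\in\cB\}$. For $x\ge2$ we have, with absolute implied constants,
\[
B_s(x)\asymp\frac{x}{\sqrt{\log x}}.
\]
\end{theorem}

As in \cite{pol14} and \cite{tro}, the starting point is the identity
\begin{equation}\label{linear}
s(mp)=s(m)p+\sigma(m)\qquad(p\text{ prime},\ p\nmid m),
\end{equation}
which lets one fix $m$ and sieve in $p$. The difficulty lies in summing over $m$. The sieve produces a factor $1+1/q$ for each prime $q\equiv3\pmod4$ dividing $\sigma(m)$, and the product of these factors is typically of order $\sqrt{\log\log\log x}$. In the other direction, $m$ contributes less if such a $q$ exactly divides $m$, and this costs a factor of the same order. Troupe estimates the two effects separately, after discarding several exceptional sets.

We do not estimate either effect. Expanding the product turns the sum over $m$ into a sum of $1/(md)$ over certain pairs $(m,d)$ with $d\mid\sigma(m)$. Lemma~\ref{factor} says that $(m,d)\mapsto md$ is a bijection from the relevant pairs onto the odd squarefree numbers, so what remains is a harmonic sum. Injectivity gives the upper bound in Theorem~\ref{main}, and surjectivity gives the lower bound. The proof needs no estimates for smooth numbers, no results on the typical prime factors of $\sigma(m)$ or $s(m)$, and no bound for the square part of $s(n)$.

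Besides classical prime number estimates, we quote two general sieve results: the standard upper bound sieve, and a theorem of Friedlander and Iwaniec on linear polynomials at primes. Troupe's proof also relies on both, and the way the second is applied in Section~5 is his. The logarithmic weight in Lemma~\ref{cheb} is Chebyshev's device, familiar from bounds for sums of multiplicative functions \cite{hr}. Lemma~\ref{factor} is an arithmetic instance of the fact that a finite acyclic digraph has a unique kernel, which goes back to von Neumann and Morgenstern \cite{vnm}. The acyclicity is a familiar observation, used for instance in \cite[Section 3]{pt}.

Section 2 contains three routine estimates, none of which involves $s$ or $\sigma$. Section 3 contains the bijection. The two bounds in Theorem~\ref{main} are deduced in Sections 4 and 5.

\bigskip

\noindent\textbf{Notation.} The letters $p$ and $\ell$ denote primes, and \emph{$q$ always denotes a prime congruent to $3$ modulo $4$}. Let $\cQ$ be the set of squarefree products of such primes $q$, including $1$, and put
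\[
h(n)=\prod_{q\mid n}\Big(1+\frac1q\Big)=\sum_{\substack{d\mid n\\ d\in\cQ}}\frac1d .
\]
We write $p^e\parallel n$ if $p^e\mid n$ and $p^{e+1}\nmid n$. Euler's function is $\varphi$, and $\log_2x=\log\log x$. All implied constants are absolute. Since $s(2)=1\in\cB$, it suffices to prove Theorem~\ref{main} for large $x$, and we take $x$ to be large throughout.

\section{Preliminaries}

Recall that a positive integer lies in $\cB$ if and only if every $q$ divides it to an even power. We have $h(mn)\le h(m)h(n)$, and $h(n)\le\sigma(n)/n\ll\log_2(3n)$. For $t\ge2$ we use the estimates of Chebyshev and Mertens,
\[
\sum_{p\le t}\log p\ll t,\qquad
\sum_{p\le t}\frac{\log p}{p}=\log t+O(1),\qquad
\sum_{\substack{p\le t\\ p\equiv j\ (\mathrm{mod}\ 4)}}\frac1p=\frac{\log_2t}{2}+c_j+O\Big(\frac1{\log t}\Big),
\]
where $j=1$ or $3$. We also use the Brun--Titchmarsh inequality: a reduced residue class to a modulus $k\le\sqrt t$ contains $\ll t/(\varphi(k)\log t)$ primes up to $t$.

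The first lemma splits a prime off $n$, which need not be its largest prime factor.

\begin{lemma}\label{cheb}
If $0\le f(n)\le K$ for all $n\le x$, then
\[
\log x\sum_{n\le x}f(n)\le\sum_{m\le x/(\log x)^2}\ \sum_{\substack{p\le x/m\\ p\nmid m}}f(mp)\log p+O(Kx\log_2x).
\]
\end{lemma}

\begin{proof}
Let $L(n)$ be the sum of $\log p$ over the primes $p\parallel n$ with $p>(\log x)^2$. The double sum is at least $\sum_{n\le x}f(n)L(n)$. For $n\le x$ we have $L(n)\le\log x$, while
\[
\sum_{n\le x}L(n)\ge\sum_{(\log x)^2<p\le x}\Big(\frac xp-\frac x{p^2}-1\Big)\log p=x\log x+O(x\log_2x).
\]
Hence $\sum_{n\le x}f(n)(\log x-L(n))\ll Kx\log_2x$.
\end{proof}

The second lemma will be applied to the polynomial in \eqref{linear}.

\begin{lemma}\label{sieve}
Let $a,b$ be positive integers, and let $g\in\cQ$ be such that $q\parallel\gcd(a,b)$ for every $q\mid g$. Then for $t\ge64$,
\[
\sum_{\substack{p\le t\\ ap+b\in\cB}}\log p\ll\frac{h(ab)}{\varphi(g)}\cdot\frac{t}{\sqrt{\log t}}+t^{2/3}.
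\]
\end{lemma}

For its proof we quote the upper bound in the fundamental lemma of the sieve, in dimension $2$ (see \cite[Fundamental Lemma 6.3]{ik} or \cite[Chapter 6]{fi}).

\begin{prop}\label{fund}
Let $\cV$ be a finite set, let $X>0$ and $z\ge2$, and let $\cP$ be a set of primes less than $z$. For each $\ell\in\cP$, let $\cV_\ell\subset\cV$, and let $\delta_\ell$ satisfy $(1-1/\ell)^2\le1-\delta_\ell\le1$. For each squarefree product $d$ of primes in $\cP$, put
\[
r_d=\#\{v\in\cV: v\in\cV_\ell\text{ for all }\ell\mid d\}-X\prod_{\ell\mid d}\delta_\ell .
\]
Then the number of elements of $\cV$ lying in no $\cV_\ell$ is $\ll X\prod_{\ell\in\cP}(1-\delta_\ell)+\sum_{d\le z}|r_d|$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{sieve}]
Suppose that $ap+b\in\cB$. Each $q\mid g$ divides $ap+b$, hence so does $q^2$, and thus $(a/q)p+b/q\equiv0\pmod q$. The two coefficients are not both divisible by $q$. So all the primes being counted lie in one residue class modulo $g$. Let $\cV$ be the set of positive integers $v\le t$ in that class, and take $X=t/g$ and $z=t^{1/6}$.

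For each prime $\ell<z$ not dividing $g$, remove the $v$ with $\ell\mid v$. These fill $\ell$ classes modulo $\ell^2$. If $\ell\equiv3\pmod4$ and $\ell\nmid ab$, remove also the $v$ with $\ell\parallel av+b$, which fill $\ell-1$ further classes. The proportion $1-\delta_\ell$ of classes that remain is $(1-1/\ell)^2$ in this case, and $1-1/\ell$ otherwise. The Chinese remainder theorem gives $|r_d|\le d^2$. No prime $p\ge z$ with $ap+b\in\cB$ has been removed. So by Proposition~\ref{fund} and Mertens' estimates, the number of primes being counted is
\[
\ll\frac tg\prod_{\substack{\ell<z\\ \ell\nmid g}}\Big(1-\frac1\ell\Big)\prod_{\substack{q<z\\ q\nmid ab}}\Big(1-\frac1q\Big)+z^3
\ll\frac{h(ab)}{\varphi(g)}\cdot\frac{t}{(\log t)^{3/2}}+t^{1/2}.
\]
Multiplying by $\log t$ gives the lemma.
\end{proof}

The third lemma averages $h$ over shifted primes.

\begin{lemma}\label{shift}
Let $t\ge2$, and let $a\ge0$ and $b\ge1$ be integers with $\log(a+b)\le2\sqrt t$. Then
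\[
\sum_{p\le t}h\big(b(p+1)(ap+b)\big)\log p\ll h(b)\,t .
\]
\end{lemma}

\begin{proof}
Let $N_p$ be the product of the primes $q$ that divide $(p+1)(ap+b)$ but not $b$. The summand is $h(b)h(N_p)\log p$. Grouping the divisors of $N_p$ by their largest prime factor, we find
\[
h(N_p)\le1+\sum_{q\mid N_p}\frac1q\prod_{\ell<q}\Big(1+\frac1\ell\Big)\ll1+\sum_{q\mid N_p}\frac{\log q}{q}.
\]
The primes $q>\sqrt t$ contribute at most $(\log N_p)/\sqrt t\ll1$ to the last sum. For $q\le\sqrt t$, the condition $q\mid N_p$ confines $p$ to at most two reduced classes modulo $q$. By Brun--Titchmarsh,
\[
\sum_{p\le t}h(N_p)\log p\ll t+\sum_{q\le\sqrt t}\frac{\log q}{q}\cdot\frac tq\ll t.\qedhere
\]
\end{proof}

\section{A factorization of the odd squarefree numbers}

Both halves of Theorem~\ref{main} rest on the following lemma.

\begin{lemma}\label{factor}
Fix a positive integer $c$. Every odd squarefree number $N$ has exactly one factorization $N=md$ such that
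\begin{equation}\label{rule}
d\in\cQ,\qquad d\mid c\sigma(m),\qquad\text{and no $q$ divides both $m$ and $c\sigma(m)$.}
\end{equation}
If $c=1$ and $N>1$, then the largest prime factor of $N$ divides $m$.
\end{lemma}

\begin{proof}
Condition \eqref{rule} is equivalent to the following rule: a prime $p\mid N$ is placed in $d$ if $p\equiv3\pmod4$ and $p\mid c\sigma(m)$, and in $m$ otherwise. Now $\sigma(m)=\prod_{\ell\mid m}(\ell+1)$, and an odd prime $p$ dividing the even number $\ell+1$ satisfies $p\le(\ell+1)/2<\ell$. So the rule for $p$ depends only on where the primes larger than $p$ are placed. Taking the prime factors of $N$ in decreasing order, we see that there is exactly one way to obey it. When $c=1$, the first prime goes into $m$.
\end{proof}

For example, if $c=1$ and $N=3\cdot7\cdot11\cdot43$, then $43$ goes into $m$ and forces $11$ into $d$. After that, $7$ and $3$ go into $m$.

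For the upper bound we must allow integers that are not squarefree, or that share primes $q$ with their divisor sum. Define
\[
g(n)=\prod_{q\parallel n,\ q\mid\sigma(n)}q .
\]

\begin{prop}\label{logmean}
We have
\[
\sum_{n\le x}\frac{h(\sigma(n))}{n\,\varphi(g(n))}\ll\log x .
\]
\end{prop}

\begin{proof}
Write $n=kgm$, where $g=g(n)$ and $k$ is the product of the prime powers $p^e\parallel n$ with $p=2$ or $e\ge2$. The three factors are pairwise coprime, $m$ is odd and squarefree, and no $q$ divides both $m$ and $\sigma(n)$.

Fix $k$ and $g$, and put $c=\sigma(kg)$, so that $\sigma(n)=c\sigma(m)$. The corresponding $n$ contribute
\[
\frac1{kg\varphi(g)}\sum_m\ \sum_{\substack{d\mid c\sigma(m)\\ d\in\cQ}}\frac1{md}.
\]
Every pair $(m,d)$ here satisfies \eqref{rule}. In particular $d$ is coprime to $m$, so $md$ is odd and squarefree. By Lemma~\ref{factor}, the products $md$ are distinct. They satisfy $md\le n\sigma(n)\le x^3$, so the double sum is $O(\log x)$. Finally, both $\sum_g1/(g\varphi(g))$ and $\sum_k1/k=2\prod_{p>2}\big(1+\frac1{p(p-1)}\big)$ converge.
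\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}

We apply Lemma~\ref{cheb} twice. The first application shows that the factor arising from the sieve,
\[
W(n)=\frac{h(s(n)\sigma(n))}{\varphi(g(n))}\quad(n>1),\qquad W(1)=0,
\]
is bounded on average.

If $p\nmid m$, then $g(m)\mid g(mp)$. So \eqref{linear} gives
\[
W(mp)\le\frac{h\big(b(p+1)(ap+b)\big)}{\varphi(g(m))},\qquad\text{where } a=s(m),\ b=\sigma(m).
\]
For $m\le x/(\log x)^2$ we have $\log(a+b)\le\log(m^2)\le2\sqrt{x/m}$, so Lemma~\ref{shift} applies with $t=x/m$. Also $W(n)\ll\log_2x$ for $n\le x$. Hence Lemma~\ref{cheb} and Proposition~\ref{logmean} give
\[
\log x\sum_{n\le x}W(n)\ll x\sum_{m\le x}\frac{h(\sigma(m))}{m\,\varphi(g(m))}+x(\log_2x)^2\ll x\log x .
\]
After enlarging the constant to cover bounded ranges, we obtain
\begin{equation}\label{mean}
\sum_{n\le u}W(n)\ll u\qquad(u\ge1).
\end{equation}

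Now take $f$ in Lemma~\ref{cheb} to be the indicator function of $\{n:s(n)\in\cB\}$. The term $m=1$ contributes $O(x)$. For $m>1$ we use \eqref{linear} and Lemma~\ref{sieve}, with $a=s(m)$, $b=\sigma(m)$, $g=g(m)$ and $t=x/m$. The hypothesis on $g$ holds because $\gcd(a,b)=\gcd(m,\sigma(m))$. Thus
\[
B_s(x)\log x\ll x\sum_{m\le x/(\log x)^2}\frac{W(m)}{m\sqrt{\log(x/m)}}+\sum_{m\le x}\Big(\frac xm\Big)^{2/3}+x\log_2x .
\]
The second sum is $O(x)$. By \eqref{mean}, the $m$ with $e^j\le x/m<e^{j+1}$ contribute $O(j^{-1/2})$ to the first sum. Summing over the integers $1\le j\le\log x$ gives $B_s(x)\log x\ll x\sqrt{\log x}$. \qed

\section{Proof of the lower bound in Theorem \ref{main}}

Call $m$ \emph{good} if no $q$ divides both $m$ and $\sigma(m)$. Put $y=x^{1/500}$ and
\[
S=\sum_{\substack{m\le y^3,\ m\text{ good}\\ m\equiv3\ (\mathrm{mod}\ 4)}}\frac{h(\sigma(m))}{m}.
\]
We first show that $S\gg\log x$.

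Consider the numbers $N=qk$, where $y<q\le y^2$ and $k\le y$ is odd and squarefree. They are distinct, and the sum of their reciprocals is $\gg\log y$. By Lemma~\ref{factor} with $c=1$, each of them factors as $N=(qm)d$, where $m\le y$, the number $qm$ is good, and $d\in\cQ$ divides $\sigma(qm)$. Summing over the possible $d$, we get
\[
\log y\ll\sum_{y<q\le y^2}\ \sum_{\substack{m\le y,\ m\text{ odd}\\ qm\text{ good}}}\frac{h(\sigma(qm))}{qm}.
\]
If $m\equiv1\pmod4$, then $qm$ occurs in $S$. The products $qm$ are distinct, so these terms total at most $S$. If $m\equiv3\pmod4$, then $m$ itself occurs in $S$, because $\sigma(qm)=(q+1)\sigma(m)$ shows that $m$ is good. Since $h(\sigma(qm))\le h(q+1)h(\sigma(m))$, it follows that
\[
\log y\ll S+S\sum_{y<q\le y^2}\frac{h(q+1)}{q}.
\]
The last sum is $O(1)$, by partial summation from Lemma~\ref{shift} with $a=0$ and $b=1$. Therefore $S\gg\log x$.

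To pass from $S$ to $B_s(x)$ we follow Troupe and use \cite[Theorem 14.8]{fi}. We need only its lower bound, in a narrower range than the one recorded in \cite[Section 5]{tro}.

\begin{theorem}[Friedlander and Iwaniec]\label{FI}
Let $t$ exceed a suitable absolute constant, and let $a,b\le t^{1/68}$ be coprime positive integers with $a+b\equiv1\pmod4$. Then there are $\gg h(ab)\,t/(\log t)^{3/2}$ primes $p\le t$ for which every prime factor of $ap+b$ is $1$ modulo $4$.
\end{theorem}

Let $m$ occur in $S$, and put
\[
D=\gcd(m,\sigma(m)),\qquad a=s(m)/D,\qquad b=\sigma(m)/D,\qquad t=x/m .
\]
Since $m$ is odd and good, every prime factor of $D$ is $1$ modulo $4$. In particular $h(ab)\ge h(b)=h(\sigma(m))$. Since $m$ is odd and not a square, $\sigma(m)$ is even, and so
\[
a+b\equiv D(a+b)=2\sigma(m)-m\equiv1\pmod4 .
\]
Moreover, $a$ and $b$ are coprime positive integers, and $a,b\le m^2\le y^6\le t^{1/68}$. Theorem~\ref{FI} therefore supplies
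\[
\gg\frac{h(\sigma(m))}{m}\cdot\frac{x}{(\log x)^{3/2}}
\]
primes $p\le x/m$ with $D(ap+b)\in\cB$. As $m\le x^{3/500}$, the same bound holds after we discard the primes $p\le m$. For each remaining $p$, we have $s(mp)=D(ap+b)\in\cB$ by \eqref{linear}. The number $mp\le x$ determines the pair $(m,p)$, since $p$ is its largest prime factor. Summing over $m$ gives
\[
B_s(x)\gg\frac{xS}{(\log x)^{3/2}}\gg\frac{x}{\sqrt{\log x}},
\]
and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{bddpt}
K.~Benli, C.~Dartyge, C.~Dombrowsky, P.~Pollack, and L.~Thompson, \emph{On the digits of the sum of proper divisors}, preprint (2026), arXiv:2607.18981.

\bibitem{egps}
P.~Erd\H{o}s, A.~Granville, C.~Pomerance, and C.~Spiro, \emph{On the normal behavior of the iterates of some arithmetic functions}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math., vol.~85, Birkh\"auser, Boston, 1990, pp.~165--204.

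\bibitem{fi}
J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ., vol.~57, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{hr}
H.~Halberstam and H.-E. Richert, \emph{On a result of R.~R.~Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{lan}
E.~Landau, \emph{\"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate}, Arch. Math. Phys. (3) \textbf{13} (1908), 305--312.

\bibitem{vnm}
J.~von Neumann and O.~Morgenstern, \emph{Theory of games and economic behavior}, Princeton Univ. Press, Princeton, NJ, 1944.

\bibitem{pol14}
P.~Pollack, \emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors}, Illinois J. Math. \textbf{58} (2014), 125--147.

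\bibitem{pol15}
P.~Pollack, \emph{Palindromic sums of proper divisors}, Integers \textbf{15A} (2015), Paper A13.

\bibitem{ppt}
P.~Pollack, C.~Pomerance, and L.~Thompson, \emph{Divisor-sum fibers}, Mathematika \textbf{64} (2018), 330--342.

\bibitem{pt}
P.~Pollack and L.~Troupe, \emph{Sums of proper divisors follow the Erd\H{o}s--Kac law}, arXiv:2106.10756.

\bibitem{tro}
L.~Troupe, \emph{Divisor sums representable as the sum of two squares}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4189--4202; arXiv:1902.11171.

\end{thebibliography}

\end{document}
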